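# Stochastic gradient descent has no single effective temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** The noise of stochastic gradient descent (SGD) has been measured by an effective temperature, read from the slope of the stationary plot of response against correlation. For the classification of a high-dimensional Gaussian mixture, Mignacco and Urbani found numerically that this slope is constant for vanilla SGD and becomes constant at long times for persistent SGD. We prove that neither statement holds in general. When mini-batches are renewed quickly, we obtain the whole plot exactly for a class of convex losses and show that it is always curved. For the squared hinge, the temperature decreases strictly with the time lag and is an explicit Marchenko–Pastur average. When the mini-batch correlation time exceeds the inverse ridge strength, the temperature instead diverges exponentially with the lag. This second result needs no small-noise expansion, and its threshold is optimal at small sample complexity. It rests on a comparison principle for the dynamical mean-field equations.

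*Introduction –* Mini-batch sampling keeps the weights of a network moving after the loss has stopped decreasing. It is natural to ask whether this motion is thermal. The standard test is to plot the integrated response against the correlation [1]. If the fluctuation-dissipation theorem (FDT) holds at temperature $T$, this FDT plot is a straight line of slope $-1/T$.

Mignacco and Urbani [2] applied the test to Gaussian mixture classification by integrating numerically the dynamical mean-field theory (DMFT) of Ref. [3]. They reported a straight line for vanilla SGD, and a line that becomes straight at long lags for persistent SGD (p-SGD). The fitted temperature grew with the learning rate and the persistence time, and was non-monotonic in the batch size. Urbani later cautioned against reading it as a true temperature [4].

Several related facts are known. In fixed dimension, SGD with small steps is close to an Ornstein–Uhlenbeck process [5,6]. Its noise is anisotropic and can break detailed balance [7], and its stationary covariance is explicit for linear regression [8]. Exact stationary identities hold between equal-time observables [9]. DMFT has been made rigorous on bounded time windows [10–13]. Li and Goldenfeld [14] recently linked an FDT breakdown in ridgeless linear regression to the loss of ergodicity beyond the interpolation threshold. They work at vanishing learning rate, where the fluctuations studied here have disappeared. To our knowledge, the stationary FDT plot of Ref. [2] has not been determined analytically.

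In this work we determine it for fast sampling and bound it for slow sampling. In both cases the dimension and the waiting time go to infinity at fixed learning rate, before any other limit.

## I. Model and Methods

We take $M=\alpha N$ samples $\mathbf x_\mu\sim\mathcal N(y_\mu\mathbf v^*/\sqrt N,\Delta I_N)$, with labels $y_\mu=\pm1$ and $\mathbf v^*=(1,\dots,1)$. The matrix with rows $y_\mu\mathbf x_\mu/\sqrt N$ is
$$A=\mathbf 1\mathbf v^{*\top}/N+\sqrt\Delta\,Z,$$
where $Z$ has independent $\mathcal N(0,1/N)$ entries. The entries of $A\mathbf w$ are the margins.

The cost $\ell$ is convex, non-increasing and not affine. The force $\varphi=-\ell'\ge0$ is 1-Lipschitz, with $\varphi(0)>0$. The curvature $\ell''\in[0,1]$ is continuous except at finitely many points, where it may be given any value in $[0,1]$. This class contains the logistic loss and the squared hinge of Ref. [2], for which $\varphi(h)=(\kappa-h)_+$ with $\kappa>0$.

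With learning rate $\eta$ and ridge strength $\lambda>0$, the dynamics is
$$\mathbf w_{k+1}=a\,\mathbf w_k+\eta A^\top S_k\,\varphi(A\mathbf w_k),\qquad a=1-\eta\lambda. \tag{1}$$
The diagonal matrix $S_k$ contains the sampling variables $s_\mu(k)\in\{0,1\}$. At every step, each of them is independently redrawn from a Bernoulli law of mean $b\in(0,1)$ with probability $1-\rho$, and is otherwise kept. We set
$$\rho=1-\frac{\eta}{b\tau}\in[0,1),\qquad \theta=\frac\eta2\,\frac{1+\rho}{1-\rho}=b\tau-\frac\eta2 .$$
This is p-SGD with persistence time $\tau$, and $\theta$ is the integrated correlation time of the sampling. Vanilla SGD corresponds to $\rho=0$ and $\theta=\eta/2$.

Fix $\Lambda>(\alpha+\Delta)(1+\Delta)$. With probability tending to one, $\|A\|_{\rm op}^2\le\Lambda$ [15], and we work on this event. We assume throughout that
$$\eta(\lambda+\Lambda)\le1. \tag{2}$$
The Jacobian of Eq. (1), $J_k=a-\eta A^\top S_k\,{\rm diag}[\ell''(A\mathbf w_k)]A$, then satisfies $0\le J_k\le a$. Each step is therefore a contraction. There is a unique stationary trajectory, it obeys $|\mathbf w_k|\le\varphi(0)\sqrt{\Lambda M}/\lambda$, and initial conditions are forgotten at rate $a^k$.

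Let $\langle\cdot\rangle$ denote the stationary average over the sampling at fixed data. The connected correlation, the response and the integrated response are
$$C_N(n)=\frac{\langle\mathbf w_n\cdot\mathbf w_0\rangle-|\langle\mathbf w_0\rangle|^2}{N},\qquad R_N(n)=\frac{\langle{\rm tr}\,J_{n-1}\cdots J_0\rangle}{N},\qquad \chi_N(n)=\eta\sum_{j<n}R_N(j).$$
The FDT plot shows $\chi_N$ against $C_N$. It differs from the plot of Ref. [2] by a shift and a common rescaling of the axes, which preserve slopes. To describe its end we use the tail temperature
$$T_N^{\rm tail}(n)=\frac{C_N(n)}{|\chi_N(\infty)-\chi_N(n)|}.$$
If the plot ends in a segment of slope $-1/T$, the tail temperature equals $T$ at large lags.

## II. Results

We start with fast sampling, which includes vanilla SGD at small learning rate. The weights then stay close to the minimizer $\mathbf w^*$ of
$$L_b(\mathbf w)=b\sum_\mu\ell\big((A\mathbf w)_\mu\big)+\tfrac\lambda2|\mathbf w|^2 .$$
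The empirical law of the margins $A\mathbf w^*$ converges to the law of the solution $h^*$ of
$$h^*=m+\sqrt{\Delta q}\,\zeta+b\Delta\chi\,\varphi(h^*),\qquad\zeta\sim\mathcal N(0,1), \tag{3}$$
where
$$m=\alpha b\chi\,\mathbb E\varphi,\qquad q=m^2+\alpha\Delta b^2\chi^2\,\mathbb E\varphi^2,\qquad \chi=\hat R(0). \tag{4}$$
Here $\varphi$ and $\ell''$ are evaluated at $h^*$, and for $z\ge0$, $\hat R(z)$ is the unique positive root of
$$(z+\lambda)\hat R+\alpha\,\mathbb E\,\frac{b\Delta\ell''\hat R}{1+b\Delta\ell''\hat R}=1. \tag{5}$$
This static solution is known [16,17]. Appendix B derives it under our assumptions.

**Theorem 1 (fast sampling).** *Let $N\to\infty$ and then $\theta\to0$, with $\rho$ arbitrary. In probability, and uniformly in $n\ge0$,*
$$R_N(n)-\mathcal R(n\eta)\to0,\qquad \chi_N(n)-\int_0^{n\eta}\mathcal R\,dt\to0,\qquad \frac{C_N(n)}\theta-\mathcal C(n\eta)\to0 .$$
*The function $\mathcal R$ has Laplace transform $\hat R$. The function $\mathcal C$ is determined by $\mathcal C(\infty)=0$ and*
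$$\hat T(z):=\theta\,\frac{\int_0^\infty e^{-zt}\,[-\mathcal C'(t)]\,dt}{\int_0^\infty e^{-zt}\,\mathcal R(t)\,dt}
=\theta\,b(1-b)\,\alpha\Delta\;\mathbb E\,\frac{\varphi^2}{1+b\Delta\ell''\hat R(z)}. \tag{6}$$
*The function $\hat T$ is strictly increasing. Hence, for every loss in the class and all sufficiently small $\theta$, the FDT plot is not a straight line.*

The initial slope of the limiting plot gives the temperature
$$T_0=\hat T(\infty)=\theta\,b(1-b)\,\alpha\Delta\,\mathbb E\varphi^2 ,$$
and the chord joining its endpoints gives $\hat T(0)<T_0$. The ratio of the two does not depend on $\theta$, so the violation survives as the learning rate vanishes. The denominator in Eq. (6) describes screening. A sample that pushes the weights also raises its own margin, which weakens its later pushes.

For the squared hinge, Eq. (6) can be inverted. Let $p=\alpha\,\mathbb P(h^*<\kappa)$ be the number of active constraints per weight. Let ${\rm MP}_p$ be the Marchenko–Pastur law, with density $\sqrt{(x_+-x)(x-x_-)}/(2\pi x)$ between $x_\pm=(1\pm\sqrt p)^2$ and an atom of mass $(1-p)_+$ at zero. This law is familiar from the Hessian of the perceptron [18].

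**Corollary (squared hinge).** *The response is $\mathcal R(t)=\int e^{-(\lambda+b\Delta x)t}\,{\rm MP}_p(dx)$. The FDT is replaced by*
$$\mathcal C(t)=(1-b)\,\mathbb E[\varphi^2\mid h^*<\kappa]\left(\mathcal R(t)-\lambda\int_t^\infty\mathcal R(t')\,dt'\right). \tag{7}$$
*The local temperature $T(t)=-\theta\,\mathcal C'(t)/\mathcal R(t)$ equals*
$$T(t)=\frac{T_0}{p}\,\frac{\int x\,e^{-b\Delta xt}\,{\rm MP}_p(dx)}{\int e^{-b\Delta xt}\,{\rm MP}_p(dx)}. \tag{8}$$
*It decreases strictly from $T_0$ to $T_0\,(1-p^{-1/2})_+^2$.*

These formulas account for the trends seen in Ref. [2]. The temperature is proportional to $\theta$, so it grows linearly with $\eta$ for vanilla SGD and with $\tau$ for p-SGD. It is positive and at most $\theta b(1-b)\alpha\Delta\kappa^2$, since $L_b(\mathbf w^*)\le L_b(0)$. It therefore vanishes at both ends of the range of $b$ and is non-monotonic in the batch size. The long-time squared distance per weight between two replicas is $2C_N(0)\simeq2\chi\hat T(0)$, which relates the two noise measures of Ref. [2].

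They also explain why the plot looked straight. Take $\alpha=6$, $b=\eta=0.1$ and $\lambda=\Delta=1$, as in Appendix A of Ref. [2], and take $\kappa=1$. Fewer than one percent of the constraints are inactive. Neglecting them, Eqs. (3)–(5) can be solved by hand and give $\chi\simeq0.64$ and $\mathbb E\varphi^2\simeq0.55$. The leading-order prediction is then $T_0\simeq0.015$, which matches the value fitted there. The chord temperature $T_0/(1+b\Delta\chi)$ is only 6% lower. The approach to the long-time value $0.35\,T_0$ is squeezed into the very end of the plot.

We now turn to persistent sampling, where no parameter is assumed small. Let $\bar\varphi=\lim_N M^{-1}\sum_\mu\langle\varphi((A\mathbf w_0)_\mu)\rangle$ be the mean stationary force, and set $\Omega=\lambda+\Delta(1+\alpha b)$.

**Theorem 2 (any sampling).** *Assume Eq. (2). The limit $C(n)=\lim_N C_N(n)$ exists in probability, and for all $n\ge0$*
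$$C(n)\ge c\,\rho^n,\qquad c=\frac{\alpha\Delta\,b(1-b)\,\bar\varphi^2}{2\,[\Omega+1/(b\tau)]^2}>0. \tag{9}$$
*For the squared hinge, $\bar\varphi\ge\kappa\lambda/(\lambda+\alpha+\Delta)$. Moreover:*

*(i) If $b\tau\lambda>1$, which is equivalent to $\rho>a$, then $C(n)$ is bounded above and below by positive multiples of $\rho^n$, and*
$$T_N^{\rm tail}(n)\ge\lambda c\,(\rho/a)^n-o(1),$$
*where $o(1)\to0$ in probability as $N\to\infty$ at fixed $n$. The tail temperature diverges exponentially with the lag.*

*(ii) If $b\tau\lambda<1$ and $\alpha<1/2$, the tail temperature is bounded uniformly in $n$ and in large $N$.*

Part (ii) shows that the threshold in part (i) is exact for $\alpha<1/2$. Part (i) applies directly to Fig. 2 of Ref. [2], where $\alpha=8$, $\Delta=\lambda=1$ and $\eta=0.05$, so that Eq. (2) holds with $\Lambda=19$. The runs with $(b,\tau)=(0.3,4)$, $(0.3,8)$, $(0.8,2)$ and $(0.99,2)$ have no finite long-time temperature.

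The cause is that the weights forget an applied field faster than the sampler forgets its mini-batch. For one self-propelled particle in a harmonic trap, this follows from a linear calculation (see Ref. [19]). In the interacting nonlinear problem, one must exclude a cancellation of the slow mode. The comparison principle of Appendix A shows that all contributions to it have the same sign.

## III. Discussion

The stationary state of SGD cannot be summarized by one temperature, even for a convex loss. With fast sampling, long lags are colder than short ones, in the sense of Eq. (6). With slow sampling, long lags are infinitely hot. The scale $T_0$ remains a useful measure of the noise, and for the squared hinge it can be read directly from the training loss.

Some questions remain open. Theorem 1 is a leading-order statement. It controls the plot uniformly as a curve, but not its final slope at fixed $\theta$. We have not determined the plot at intermediate $\theta$ with $b\tau\lambda\le1$, and for $\alpha\ge1/2$ the divergence may begin below our threshold. Both theorems require $\lambda>0$, so they do not address the satisfiable phase or its support vectors. The monotonicity used here relies on convexity and need not extend to glassy landscapes.

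## Appendix A: Mean-field equations and a comparison principle

In Appendices A, B and D we first take $\varphi$ smooth. The general case follows by mollification. Indeed, changing $\varphi$ by at most $\delta$ in sup norm moves every trajectory by at most $\delta\sqrt{\Lambda M}/\lambda$, and our bounds involve no derivative of $\ell''$.

**Equations.** Start two replicas $r=1,2$ from $\mathbf w_0=0$, with independent stationary sampling histories. Define the causal operator
$$(\mathcal Lx)_k=\frac{x_{k+1}-(a-\eta\hat\lambda_k)x_k}{\eta}-\sum_{j<k}\Gamma_{kj}x_j ,$$
and let $G$ be its inverse for zero initial condition. Over any finite time horizon, empirical averages of pseudo-Lipschitz functions of the weights, or of the margins and sampling variables, converge in probability. Their limits are averages over the scalar processes
$$w=G(\xi+\alpha\,\mathbb Ef),\qquad v=\Delta Gf,\qquad h=u+v,\qquad f_k=s_k\varphi(h_k), \tag{A1}$$
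with kernels
$$\hat\lambda_k=\alpha\Delta\,\mathbb E[s_k\ell''(h_k)],\qquad\Gamma_{kj}=\alpha\Delta\,\mathbb E\frac{\partial f_k}{\partial u_j}.$$
The processes $\xi$ and $u$ are Gaussian and independent of $s$. They satisfy $\mathbb E\xi=0$, $\mathbb Eu=\mathbb Ew$, and
$$\mathbb E\,\xi^r_k\xi^{r'}_j=\alpha\Delta\,\mathbb Ef^r_kf^{r'}_j,\qquad{\rm Cov}(u^r_k,u^{r'}_j)=\Delta\,\mathbb Ew^r_kw^{r'}_j .$$

These are the discrete-time equations of Refs. [2,3]. They follow from the main theorem of Ref. [11], applied with two columns and conditionally on the sampling paths. That theorem concerns a centered Gaussian matrix, whereas $A$ has a rank-one mean. The mean enters Eq. (1) only through the scalars $\mathbf v^*\cdot\mathbf w_k/N$ and $N^{-1}\sum_\mu s_\mu\varphi((A\mathbf w_k)_\mu)$. Replace them by $\mathbb Ew_k$ and $\alpha\mathbb Ef_k$. The theorem applies to the modified iteration and shows that its two scalars converge to the substituted values. Induction on $k$, using the Lipschitz property, then shows that the two iterations differ by $o(\sqrt N)$.

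Equation (A1) implies
$$\mathbb Ew_k=\frac\alpha\Delta\,\mathbb Ev_k,\qquad \mathbb Ew^r_kw^{r'}_j=\mathbb Ew_k\,\mathbb Ew_j+\frac\alpha\Delta\,\mathbb Ev^r_kv^{r'}_j . \tag{A2}$$
Set $a_*=1-\eta\Omega$. It is nonnegative by Eq. (2), because $\Omega\le\lambda+\Lambda$.

**Lemma 1 (comparison).** *For $j<k$, $\Gamma_{kj}\ge0$ and $0\le G_{kj}\le\eta a^{k-j-1}$. The variable $v_k$ is nondecreasing in $s$ and nonincreasing in $u$. The variable $h_k$ is nondecreasing in $s$, in $h_0$ and in the forcing $\Xi=\mathcal Lu$.*

*Proof.* The equation $\mathcal Lv=\Delta f$ reads
$$v_{k+1}=(a-\eta\hat\lambda_k)v_k+\eta\Delta s_k\varphi(u_k+v_k)+\eta\sum_{j<k}\Gamma_{kj}v_j. \tag{A3}$$
Since $\hat\lambda_k\le\alpha b\Delta$, the derivative of the right side in $v_k$ is at least $a_*\ge0$. The right side is also nondecreasing in $s_k$ and nonincreasing in $u_k$.

Suppose that $\Gamma_{ij}\ge0$ for all $i<k$. Then $v_k$ has the stated monotonicity, and for $j<k$
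$$\frac{\partial f_k}{\partial u_j}=-s_k\ell''(h_k)\,\frac{\partial v_k}{\partial u_j}\ge0 .$$
Hence $\Gamma_{kj}\ge0$, which closes the induction and also gives $G\ge0$. The statement about $h$ follows in the same way from $\mathcal Lh=\Xi+\Delta s\varphi(h)$.

For the upper bound, let $e_k=\hat\lambda_k-\sum_{j<k}\Gamma_{kj}a^{j-k}$. The shift $u_j\to u_j+\delta a^j$ raises $h_0$ by $\delta$ and $\Xi_i$ by $\delta a^ie_i$. By the definition of the kernels,
$$a^ke_k=\alpha\Delta\,\mathbb E\big[s_k\ell''(h_k)\,\partial_\delta h_k\big].$$
Thus $e_i\ge0$ for all $i<k$ implies $e_k\ge0$. Starting from $G_{j+1,j}=\eta$, induction gives $G_{k+1,j}\le\eta a^{k-j-1}(a-\eta e_k)\le\eta a^{k-j}$. ∎

## Appendix B: The minimizer

Apply Appendix A with $s\equiv b$ and any fixed $\eta$ obeying Eq. (2). Lemma 1 is unchanged. The dynamics is now gradient descent on $L_b$, which converges to $\mathbf w^*$ at rate $a^k$, uniformly in $N$. Hence $w_k$, $u_k$ and $h_k$ converge in $L^2$. The empirical law of $A\mathbf w^*$ converges in probability, in Wasserstein-2 distance, to the law of $h^*=\lim_kh_k$.

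By Lemma 1, $\sum_jG_{kj}$ has a limit $\chi\in[\eta,1/\lambda]$ along a subsequence, and distant times contribute exponentially little to it. Therefore $v_k\to b\Delta\chi\varphi(h^*)$. Together with Eq. (A2), this gives Eq. (3) and the first two relations of Eq. (4). These relations pass to non-smooth $\varphi$ by compactness of $(m,q,\chi)$.

If $q=0$, then $\varphi(h^*)=0$ and $h^*=0$, which contradicts $\varphi(0)>0$. So $q>0$. Then $h^*$ is an increasing bi-Lipschitz function of $\zeta$, and its law is equivalent to Lebesgue measure.

The condition $\mathbf w^*\cdot\nabla L_b(\mathbf w^*)=0$ gives $\lambda q=\alpha b\,\mathbb E[h^*\varphi]$. Inserting Eq. (3) and integrating by parts in $\zeta$ yields
$$\lambda q=\frac q\chi-q\,\alpha b\Delta\,\mathbb E\frac{\ell''}{1+b\Delta\chi\ell''}.$$
This is Eq. (5) at $z=0$, so $\chi=\hat R(0)$.

## Appendix C: Proof of Theorem 1 and its corollary

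Write $\varepsilon=b\tau=\eta/(1-\rho)$, so that $\theta\le\varepsilon\le2\theta$, and assume $\varepsilon\le1$. For a random vector, let $\|\mathbf x\|^2=\langle|\mathbf x|^2\rangle/N$. For a sequence, let $\|\mathbf x\|_*=\sup_k\|\mathbf x_k\|$. Constants $K$ do not depend on $N$, $\eta$ or $\tau$. Define
$$\sigma_k=S_k-b,\quad\mathbf f^*=\varphi(A\mathbf w^*),\quad D^*={\rm diag}\,\ell''(A\mathbf w^*),$$
$$H=\lambda+bA^\top D^*A,\quad\Sigma=A^\top{\rm diag}(\mathbf f^*)^2A .$$

**Averaging over the sampling.** The next lemma uses the corrector method of stochastic approximation [20], with constants independent of the dimension.

**Lemma 2.** *Suppose that*
$$\mathbf x_{k+1}=\tilde J_k\mathbf x_k+\eta A^\top\sigma_k\mathbf g_k+\eta\mathbf r_k,$$
*where $\tilde J_k$ is symmetric and $1-\eta(\lambda+\Lambda)\le\tilde J_k\le a$. Suppose that all quantities with index $k$ depend on the sampling only up to time $k$. If $\mathbf x$ is stationary with finite norm, or if $\mathbf x_0=0$, then*
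$$\|\mathbf x\|_*\le K\big(\sqrt\varepsilon\,\|\mathbf g\|_*+\varepsilon\|\dot{\mathbf g}\|_*+\|\mathbf r\|_*\big),\qquad\dot{\mathbf g}_k=(\mathbf g_{k+1}-\mathbf g_k)/\eta .$$

*Proof.* The innovation $I_{k+1}=\sigma_{k+1}-\rho\sigma_k$ has conditional mean zero, and its entries have conditional variance at most $1-\rho$. Moreover, $\eta\sigma_k=\varepsilon(\sigma_k-\sigma_{k+1}+I_{k+1})$. Hence $\mathbf z_k=\mathbf x_k+\varepsilon A^\top\sigma_k\mathbf g_k$ satisfies
$$\mathbf z_{k+1}=\tilde J_k\mathbf z_k+\varepsilon A^\top I_{k+1}\mathbf g_k+\eta\mathbf r'_k,$$
where
$$\mathbf r'_k=\mathbf r_k+\varepsilon\,\frac{1-\tilde J_k}\eta A^\top\sigma_k\mathbf g_k+\varepsilon A^\top\sigma_{k+1}\dot{\mathbf g}_k .$$
The first two terms of the recursion are orthogonal. With $\beta^2=\varepsilon\Lambda\|\mathbf g\|_*^2/\lambda$, we obtain
$$\|\mathbf z_{k+1}\|\le\big(a^2\|\mathbf z_k\|^2+\eta\lambda\beta^2\big)^{1/2}+\eta\|\mathbf r'\|_*\le\beta+a\,(\|\mathbf z_k\|-\beta)_++\eta\|\mathbf r'\|_* .$$
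Iterating, and using $\|\mathbf z_k-\mathbf x_k\|\le K\varepsilon\|\mathbf g\|_*$, proves the claim. ∎

**Linearization.** Let $\mathbf x_k=\mathbf w_k-\mathbf w^*$. It obeys the recursion of Lemma 2 with $\mathbf g_k=\varphi(A\mathbf w_k)$ and $\mathbf r=0$, where $\tilde J_k$ is built from difference quotients of $\varphi$. The bound on $|\mathbf w_k|$ and Eq. (1) give $\|\mathbf g\|_*,\|\dot{\mathbf g}\|_*\le K$. Hence $\|\mathbf x\|_*\le K\sqrt\varepsilon$. The same bound holds for the stationary solution of
$$\mathbf y_{k+1}=(1-\eta H)\mathbf y_k+\eta A^\top\sigma_k\mathbf f^* .$$
The difference $\mathbf x-\mathbf y$ obeys the recursion of Lemma 2 with $\mathbf g_k=\varphi(A\mathbf w_k)-\mathbf f^*$ and $\mathbf r_k=bA^\top\psi(A\mathbf y_k)$, where
$$\psi(\mathbf u)=\varphi(A\mathbf w^*+\mathbf u)-\mathbf f^*+D^*\mathbf u .$$
Now $\|\mathbf g\|_*\le K\sqrt\varepsilon$, so
$$\|\mathbf x-\mathbf y\|_*\le K\big(\varepsilon+\|\psi(A\mathbf y_0)\|\big). \tag{C1}$$

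We show that the last term is $o(\sqrt\varepsilon)$. Let $\omega_\mu(\delta)$ be the oscillation of $\ell''$ within distance $\delta$ of $(A\mathbf w^*)_\mu$, and let $\bar\omega(\delta)=N^{-1}\sum_\mu\omega_\mu(\delta)^2$. Since $h^*$ has no atoms, $\bar\omega(\delta)\to0$ when $N\to\infty$ and then $\delta\to0$. Each component $\psi_\mu$ is 1-Lipschitz and satisfies
$$\psi_\mu(u)^2\le\omega_\mu(\delta)^2u^2+u^4/\delta^2 .$$

Let $\mathbf f^B=\min(\mathbf f^*,B)$, and let $\mathbf y^B$ be the linear process driven by $\mathbf f^B$. Lemma 2 gives $\|\mathbf y-\mathbf y^B\|_*\le K\sqrt\varepsilon\,\|\mathbf f^*-\mathbf f^B\|$. For fixed $\mu$, write
$$U=(A\mathbf y^B_0)_\mu=\sum_{\nu,\,j\ge0}c_{\nu j}\,\sigma_\nu(-1-j),\qquad c_{\nu j}=\eta\,[A(1-\eta H)^jA^\top]_{\mu\nu}f^B_\nu .$$
These coefficients satisfy $\sum c_{\nu j}^2\le\eta B^2\Lambda^2/\lambda$.

Given the redraw times, the $\sigma_\nu$ are constant on blocks, and their values on different blocks are independent, centered and bounded by one. Let $L_{\nu j}$ be the length of the block containing $(\nu,j)$. By Cauchy–Schwarz within each block, the conditional fourth moment of $U$ is at most $3(\sum c_{\nu j}^2L_{\nu j})^2$. Since $\langle L_{\nu j}^2\rangle\le K/(1-\rho)^2$, Minkowski's inequality gives $\langle U^4\rangle\le KB^4\varepsilon^2$. Therefore
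$$\frac{\|\psi(A\mathbf y_0)\|^2}\varepsilon\le K\Big[\|\mathbf f^*-\mathbf f^B\|^2+B^2\bar\omega(\delta)+\frac{B^4\varepsilon}{\delta^2}\Big].$$
Take $N\to\infty$, $\varepsilon\to0$, $\delta\to0$ and $B\to\infty$, in this order. The right side vanishes by Appendix B. Equation (C1) then gives, uniformly in $n$,
$$C_N(n)=\langle\mathbf y_n\cdot\mathbf y_0\rangle/N+o(\theta).$$

**Correlation.** The sampling variables have covariance $b(1-b)\rho^{|k-j|}$. Thus $\langle\mathbf y_n\cdot\mathbf y_0\rangle=b(1-b)\,{\rm tr}[\Sigma F_n(H)]$, where
$$F_n(x)=\frac{\eta}{x(2-\eta x)}\sum_{i\in\mathbb Z}(1-\eta x)^{|i|}\rho^{|n-i|}.$$
Replacing $(1-\eta x)^{|i|}$ by $(1-\eta x)^n$ costs at most $\eta x|n-i|$. We also have $\sum_i\rho^{|i|}=2\theta/\eta$ and $\sum_i|i|\rho^{|i|}\le2\varepsilon^2/\eta^2$. Hence $F_n(x)=\theta e^{-xn\eta}/x+O(\theta^2)$, uniformly in $n$ and in $x\in[\lambda,\lambda+\Lambda]$. It follows that
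$$\frac{C_N(n)}\theta=\frac{b(1-b)}N\,{\rm tr}\big[\Sigma H^{-1}e^{-Hn\eta}\big]+o(1). \tag{C2}$$

**Response.** Let $\boldsymbol\zeta$ be an independent standard Gaussian vector, included in the average $\langle\cdot\rangle$. Put
$$\mathbf x^\circ_k=(1-\eta H)^k\boldsymbol\zeta,\qquad\mathbf e_k=J_{k-1}\cdots J_0\boldsymbol\zeta-\mathbf x^\circ_k,\qquad D_k={\rm diag}\,\ell''(A\mathbf w_k).$$
Then $\mathbf e$ obeys the recursion of Lemma 2 with $\mathbf e_0=0$, $\tilde J_k=J_k$, and
$$\mathbf g_k=-D^*A\mathbf x_k^\circ,\qquad\mathbf r_k=-A^\top S_k(D_k-D^*)A\mathbf x^\circ_k .$$
We have $\|\mathbf g\|_*,\|\dot{\mathbf g}\|_*\le K$. Each entry of $A\mathbf x^\circ_k$ has variance at most $\Lambda$ and is independent of $D_k$, so
$$\|\mathbf r_k\|^2\le\frac KN\,\langle{\rm tr}(D_k-D^*)^2\rangle\le K\big[\bar\omega(\delta)+\varepsilon/\delta^2\big].$$
Hence $\|\mathbf e\|_*\to0$. Taking the scalar product with $\boldsymbol\zeta$ gives, uniformly in $n$,
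$$R_N(n)=N^{-1}{\rm tr}\,e^{-Hn\eta}+o(1). \tag{C3}$$
The bound $|R_N(n)|\le a^n$ allows us to sum this estimate, which gives the corresponding uniform statement for $\chi_N$.

**The traces.** The matrices $D^*$ and ${\rm diag}(\mathbf f^*)$ depend on $Z$. We handle this dependence with an estimate that is uniform over all diagonal matrices.

First take deterministic diagonal matrices $0\le D\le1$ and $0\le W\le B^2$. For $z\ge0$, put $Q=(z+\lambda+b\Delta Z^\top DZ)^{-1}$ and $r_N=\mathbb E\,{\rm tr}\,Q/N$. We use the standard leave-one-out argument [21]. For a row $\mathbf z_\mu$ of $Z$, the Sherman–Morrison formula gives
$$\mathbf z_\mu^\top Q\mathbf z_\mu=\frac{t_\mu}{1+b\Delta D_\mu t_\mu},$$
where $t_\mu$ is the same quadratic form with row $\mu$ removed from $Q$. By independence, $t_\mu=r_N+o(1)$ in $L^2$. Therefore, uniformly in $D$ and $W$,
$$\frac1N\,\mathbb E\,{\rm tr}\,QZ^\top WZ=\frac1N\sum_\mu\frac{W_\mu r_N}{1+b\Delta D_\mu r_N}+o(1). \tag{C4}$$
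Choosing $W$ proportional to $D$ and using ${\rm tr}\,QQ^{-1}=N$ gives the empirical version of Eq. (5) for $r_N$. Its left side has derivative at least $\lambda$ in $r_N$, so the root is stable under $o(1)$ errors.

On the convex set $\|Z\|_{\rm op}\le2+\sqrt\alpha$, both normalized traces are $O(N^{-1/2})$-Lipschitz in the Frobenius norm of $Z$. Extend them outside this set by projection, which changes their means by $o(1)$. Gaussian concentration bounds the probability of any fixed deviation by $\exp(-{\rm const}\cdot N^2)$. The traces are also Lipschitz in $(D,W)$ for the sup norm, in which a net has only $e^{O(N)}$ points. By a union bound, the estimates hold with high probability for all $(D,W)$ simultaneously.

We may therefore take $D=D^*$ and $W={\rm diag}(\mathbf f^B)^2$. Restoring the rank-one part of $A$ changes the normalized traces by $O(1/N)$. Removing the truncation costs at most $KN^{-1}\sum_\mu(f_\mu^{*2}-B^2)_+$, which vanishes as $N\to\infty$ and then $B\to\infty$. With Appendix B, we conclude that
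$$\frac1N{\rm tr}\,\frac1{z+H}\to\hat R(z),\qquad\frac1N{\rm tr}\,\Sigma\frac1{z+H}\to\alpha\Delta\,\hat R(z)\,\mathbb E\frac{\varphi^2}{1+b\Delta\ell''\hat R(z)}. \tag{C5}$$

The left sides are Stieltjes transforms of positive measures on $[\lambda,\lambda+\Lambda]$. These measures therefore converge weakly, to limits $\pi_R$ and $\pi_C$. Equations (C2) and (C3) now give the stated uniform convergence, with
$$\mathcal R(t)=\int e^{-xt}\,\pi_R(dx),\qquad\mathcal C(t)=b(1-b)\int\frac{e^{-xt}}x\,\pi_C(dx).$$
Equation (6) follows from Eq. (C5).

Since $\varphi$ is nonnegative and not constant, $\varphi\ell''>0$ on a set of positive Lebesgue measure. This set has positive probability under the law of $h^*$. As $\hat R$ is strictly decreasing, $\hat T$ is strictly increasing. A straight limiting plot would make $\hat T$ constant. The limiting curve is thus not a segment, and by uniform convergence neither is the plot at small $\theta$. ∎

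**Squared hinge.** Here $\ell''$ is the indicator of $h^*<\kappa$, and $\varphi$ vanishes outside this event. Equation (5) becomes
$$1-(z+\lambda)\hat R=\frac{pb\Delta\hat R}{1+b\Delta\hat R},$$
which identifies $\pi_R$ as the image of ${\rm MP}_p$ under $x\mapsto\lambda+b\Delta x$. The left side is the Stieltjes transform of $(x-\lambda)\pi_R(dx)$. Comparison with Eq. (C5) gives
$$\pi_C(dx)=\frac{\alpha\,\mathbb E\varphi^2}{pb}\,(x-\lambda)\,\pi_R(dx),$$
and Eqs. (7) and (8) follow. The ratio of integrals in Eq. (8) is the mean of an exponentially tilted law. Its derivative in $t$ is $-b\Delta$ times the tilted variance, which is strictly negative. It starts at $p$ and tends to the bottom of the support, $(\sqrt p-1)_+^2$. ∎

## Appendix D: Proof of Theorem 2

**Reduction to one sample.** In the notation of Appendix A, let $C_{kj}=\mathbb Ew^1_kw^1_j-\mathbb Ew^1_kw^2_j$. This is the large-$N$ covariance of the weights at fixed data, for the dynamics started from zero. Contraction is uniform in $N$, so $C_N(n)$ converges to $C(n)=\lim_kC_{k+n,k}$. Similarly, $\mathbb E\varphi(h_k)\to\bar\varphi$.

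The matrices $C_{kj}$ and $\mathbb Ew^1_kw^2_j$ are positive semidefinite, being limits of a covariance matrix and a Gram matrix. We can thus write $u^r=\bar u+\tilde u^r$ with independent Gaussian terms, where $\tilde u^r$ is centered with covariance $\Delta C_{kj}$. Given $\bar u$, the replicas are independent. Equation (A2) and the law of total covariance give
$$\frac\Delta\alpha\,C_{kj}=\mathbb E\,{\rm Cov}_s(v_k,v_j)+\mathbb E\,{\rm Cov}_{\tilde u}(\mathbb E_sv_k,\mathbb E_sv_j). \tag{D1}$$

**Both terms are nonnegative.** Fix $u$. Let $P_i$ be the probability that $s_i=1$ given the earlier values. In all cases $P_i(1-P_i)\ge(1-\rho)b(1-b)$. For a function $F$ of the sampling path, let $\nabla_iF$ be the difference between its conditional means given $s_i=1$ and given $s_i=0$, at fixed earlier values. The martingale decomposition reads
$${\rm Cov}_s(F,F')=\sum_{i\ge0}\mathbb E_s\big[P_i(1-P_i)\,\nabla_iF\,\nabla_iF'\big]. \tag{D2}$$
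Couple the two continuations by using the same redraw times and the same redrawn values. They then remain ordered, so $\nabla_iF\ge0$ whenever $F$ is nondecreasing. By Lemma 1, the first term of Eq. (D1) is nonnegative.

For the second term we use Pitt's theorem [22]: if a Gaussian vector has nonnegative covariances, any two nondecreasing square-integrable functions of it have nonnegative covariance. The same then holds for two nonincreasing functions. The function $\mathbb E_sv_k$ is nonincreasing in $\tilde u$ and involves only times before $k$. Induction on $\max(k,j)$ therefore shows that both the second term and $C_{kj}$ are nonnegative.

The same argument applies to the forces. The Gaussian forcing $\Xi=\mathcal Lu$ has covariance
$$\Delta\big(\alpha\Delta\,\mathbb Ef_kf_j+\alpha^2\,\mathbb Ef_k\,\mathbb Ef_j\big)\ge0,$$
and $\varphi(h_l)$ is nonincreasing in $(\Xi,s)$. Equation (D2) and Pitt's theorem give
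$$\mathbb E[\varphi(h_l)\varphi(h_{l'})]\ge\mathbb E\varphi(h_l)\,\mathbb E\varphi(h_{l'}). \tag{D3}$$

**Lower bound.** Mark the two coupled continuations from time $i$ by $+$ and $-$. Equation (A3) and Lemma 1 imply
$$v^+_{l+1}-v^-_{l+1}\ge a_*(v^+_l-v^-_l)+\eta\Delta\,(s^+_l-s^-_l)\,\varphi(h^-_l).$$
The difference $s_l^+-s_l^-$ equals one exactly when no redraw occurs in $(i,l]$, which has probability $\rho^{l-i}$. On this event $s^-$ vanishes from time $i$ to time $l$. By Lemma 1, $h_l^-$ is then no larger than the margin $h_l$ along any continuation of the same past. Hence, along every path,
$$\nabla_iv_k\ge\eta\Delta\sum_{l=i}^{k-1}a_*^{k-1-l}\rho^{l-i}\varphi(h_l).$$
Insert this bound into Eqs. (D1) and (D2), use Eq. (D3), and let the waiting time diverge. The sum over $i$ is geometric, and Fatou's lemma gives
$$C(n)\ge\frac{\alpha\Delta\,b(1-b)\,\bar\varphi^2}{1+\rho}\;\eta^2\sum_{j,j'\ge0}a_*^{j+j'}\rho^{|n-j+j'|}.$$
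Finally, $|n-j+j'|\le n+j+j'$ and $1-a_*\rho\le\eta[\Omega+1/(b\tau)]$. This proves the inequality in Eq. (9).

**The mean force is positive.** By Appendix A and contraction, the stationary law of the margins converges in Wasserstein-2 distance. If $\bar\varphi=0$, it follows that $\|\varphi(A\mathbf w_0)\|\to0$. Equation (1) gives $\|\mathbf w_0\|\le\sqrt\Lambda\,\|\varphi(A\mathbf w_0)\|/\lambda$, so the margins vanish and $\bar\varphi=\varphi(0)>0$. This is a contradiction.

For the squared hinge, Eqs. (A1) and (A2) give $\mathbb Eh=(\alpha+\Delta)G\,\mathbb Ef$. By Lemma 1, $\lim_k\mathbb Eh_k\le(\alpha+\Delta)\bar\varphi/\lambda$. Combining this with $\varphi(h)\ge\kappa-h$ gives the stated bound on $\bar\varphi$.

**Upper bound.** Let $\mathbf w_n^{(j)}$ be the iterate at time $n$ when the dynamics starts from zero at time $n-j$. Then $\mathbf w_n=\sum_{j\ge0}(\mathbf w_n^{(j+1)}-\mathbf w_n^{(j)})$. The $j$th term has length at most $\eta a^j\varphi(0)\sqrt{\Lambda M}$ and depends only on the sampling at times $n-j-1$ and later. The vector $\mathbf w_0$ depends only on times $-1$ and earlier.

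The transition operator of the $M$ sampling chains is self-adjoint with eigenvalues $1,\rho,\rho^2,\dots$, so it has norm $\rho$ on centered functions. By the Markov property,
$$|C_N(n)|\le K\eta\sum_{j\ge0}a^j\rho^{(n-j)_+}\le K'\max(a,\rho)^n\qquad\text{for }\rho\ne a, \tag{D4}$$
with $K'$ independent of $N$ and $n$.

**Conclusion.** The bound $|R_N(j)|\le a^j$ gives $|\chi_N(\infty)-\chi_N(n)|\le a^n/\lambda$. Together with Eqs. (9) and (D4), this proves part (i).

For part (ii), every $J_k$ acts as multiplication by $a$ on the kernel of $A$, which has dimension $N-M$. Every $J_k$ also preserves the orthogonal complement, where its norm is at most $a$. Hence $R_N(n)\ge(1-2\alpha)a^n$ and
$$\chi_N(\infty)-\chi_N(n)\ge(1-2\alpha)\,a^n/\lambda .$$
For $\rho<a$, Eq. (D4) then bounds the tail temperature by $K'\lambda/(1-2\alpha)$. ∎
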